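# The Social Cost of Simple Bidding: Efficient Core-Selecting Auctions Need Exponentially Long Bids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether a core-selecting combinatorial auction can be efficient when bids are short, and we show that it cannot. For every $\varepsilon>0$, we construct domains with $m$ goods and a constant number of single-minded bidders with independent private values. Under *every* core-selecting payment rule, these domains have a fully efficient ex post equilibrium, yet any Bayes-Nash equilibrium that attains more than an $\varepsilon$ fraction of the optimal welfare contains a bid on $2^{\Omega(m)}$ bundles. For first price this covers all equilibria. For other rules it covers those in which no bidder wins a bundle that is worthless to her. The lower bound extends to every bidding language, and no prior-free sealed-bid mechanism with subexponential messages and payments comes close to implementing the core. With one extra round of communication, messages of linear size suffice.

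## 1. Introduction

Combinatorial auctions (CAs) let bidders make all-or-nothing offers on bundles of goods. When goods are complements, the VCG mechanism may sell them for almost nothing (Ausubel and Milgrom 2006). Practical CAs therefore use *core-selecting* payment rules, such as first price and VCG-nearest. These rules are not strategyproof, so the case for them rests on their equilibria. Under complete information that case is strong: there is an efficient equilibrium in which everyone bids only on bundles she wants (Bernheim and Whinston 1986, Day and Milgrom 2008).

Bosshard and Seuken (2021) discovered that incomplete information changes how bidders should bid. A bidder can profit from *complex* bids, which include goods she does not want. Against a suitable fixed distribution of opposing bids, even a bidder who wants one good should bid on exponentially many bundles. They asked whether other core-selecting rules behave better, and they suggested that bid caps or new bidding languages might restore simplicity while keeping the advantages of CAs.

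We show that in the worst case this is impossible, because the efficiency of a core-selecting auction can depend entirely on exponentially long bids. The reason is the threshold problem (Section 4). When many local bidders must jointly outbid a global bidder, each would like the others to pay. By bidding on each other's goods, the locals can confront each member with a personal price that she cannot avoid. Such a price list can be exponentially long even though each valuation consists of one bundle and one number.

Our main result (Theorem 1, Section 5) gives one explicit family of domains, with single-minded bidders and independent types, that defeats all core-selecting rules at once. This includes rules designed with knowledge of the prior. With long bids, there is an efficient ex post equilibrium. With bids on at most $2^{cm}$ bundles, even the *best* equilibrium is essentially no better than selling all goods as one lot, and it attains an arbitrarily small fraction of the optimal welfare. For rules other than first price we exclude equilibria in which bidders win bundles of zero value to them, and we show that some such restriction is needed.

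Our second result (Theorem 2, Section 6) shows that changing the bidding language does not help, and that general sealed-bid mechanisms with short messages face the same barrier. A second round of bidding removes it. Our third result (Theorem 3, Section 7) shows that under any polynomial cap on bid length, the welfare loss can be of order $\sqrt{n/\log n}$ with $n$ bidders.

## 2. Related Work

The closest work is that of Bosshard and Seuken (2021), from whom we take the idea of switching atomic bids on and off through overlaps with other bidders' bundles. Their exponential bound concerns one bidder's best response under two payment rules. Ours concerns the welfare of equilibria under all core-selecting rules. Equilibrium analysis under incomplete information has mostly treated two local bidders (Ausubel and Baranov 2020). Goeree and Lien (2016) showed that core outcomes cannot in general be implemented. Our domains escape their argument because types are discrete and a bidder's bundle determines her value. Under complete information, Beck and Ott (2014) showed that first-price equilibria remain equilibria under bidder-optimal core-selecting rules and VCG. Lemma 3 uses the same principle at every type profile.

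The classical lower bounds for CAs rely on valuations that are hard to communicate (Nisan and Segal 2006, Roughgarden 2014, Dobzinski et al. 2014). Studies of limited numbers of bids likewise consider bidders who want many bundles (Holzman et al. 2004, Hübner and Hug 2025). These arguments do not apply to single-minded bidders. Incentives are known to increase communication exponentially for specially constructed social choice rules (Fadel and Segal 2009, Dobzinski and Ron 2021, Rubinstein et al. 2021) and for revenue maximization (Rubinstein and Zhao 2021). The last paper also counts priors, as we do in Section 6. In first-price position auctions, good equilibria can require bids that are richer than the types (Dütting et al. 2013, Hoy et al. 2013), but bids of polynomial size suffice there.

We use several known techniques. The gap between a harmonic sum of values and the revenue of a uniform price drives the work of Goel et al. (2015) on truthful approximation of core revenue. Lemma 8 adapts the fact that small DNF formulas have low average sensitivity (Boppana 1997). Section 6 sparsifies mixed strategies by sampling, as in Lipton et al. (2003). Section 7 builds on the free-riding argument of Mailath and Postlewaite (1990).

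## 3. Preliminaries

### 3.1. Formal Model

A set $M$ of $m$ goods is sold to a set $N$ of $n$ bidders with quasi-linear utilities. Every bidder $i$ is *single-minded*: she obtains a value $v_i\ge0$ if she receives all of a nonempty bundle $S_i$, and zero otherwise. She is *present* if $v_i>0$ and *absent* if $v_i=0$. She is *served* if she is present and receives all of $S_i$.

A bid $b_i$ is an XOR of *atoms* $(K,\beta)$ on distinct nonempty bundles $K$, with amounts $\beta>0$. Its *length* is its number of atoms. A bid is *simple* if it is empty or, for a present bidder, consists of one atom on $S_i$.

A *packing* chooses at most one atom from each bid so that the chosen bundles are disjoint. Let $W(b,L,K)$ be the largest total amount of a packing by the bidders in $L$ that uses only goods in $K$. We write $W(b)=W(b,N,M)$ and $W(b_{-i})=W(b,N\setminus\{i\},M)$. The auction accepts a packing of total $W(b)$, and the seller keeps the remaining goods. As in Bosshard and Seuken (2021), ties are broken in favor of more winners. Our lower bounds do not depend on the tie-breaking rule.

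### 3.2. Payment Rules and Winning Thresholds

Let $\beta_j$ be the amount of bidder $j$'s accepted atom, or $0$ if she loses.

**Definition 1.** A payment rule is *core-selecting* if it always satisfies $0\le p_j\le\beta_j$ for all $j$, and
$$\sum_{j\notin L}p_j\ \ge\ W(b,L,M)-\sum_{j\in L}\beta_j\qquad\text{for all }L\subseteq N.\tag{1}$$

The rule may be randomized and may depend on the prior. First price is the rule $p_j=\beta_j$. Bidder $i$'s *winning threshold* for a bundle $K$ is
$$\tau_i(K)=W(b_{-i})-W(b,N\setminus\{i\},M\setminus K),$$
which does not depend on her own bid.

**Lemma 1.** *Under every core-selecting rule: (i) if bidder $i$ receives all of $K$, she pays at least $\tau_i(K)$; (ii) if she submits the single atom $(K,\beta)$ with $\beta>\tau_i(K)$, she wins $K$ and pays at most $\beta$.*

*Proof.* For (i), the other accepted atoms form a packing within $M\setminus K$. Now apply (1) with $L=N\setminus\{i\}$. For (ii), the best packing containing her atom has total greater than $W(b_{-i})$. ∎

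### 3.3. Local-Global Domains

**Definition 2.** A *local-global domain* has three *global* bidders, each with the known value $C>1$ for $M$, and $k$ *local* bidders with values in $[0,1]$. The locals' types are drawn from a finitely supported common prior. The bundles of present locals are always pairwise disjoint, and with positive probability all locals are absent.

For a set $R$ of locals, let $v(R)=\sum_{i\in R}v_i$. Let $V$ be the total value of all locals. The optimal expected welfare is $\mathrm{OPT}=\mathbb E[\max(V,C)]$, and selling $M$ as one lot yields welfare $C$.

An outcome is in the *true core* if no coalition of bidders, with or without the seller, can improve on it at the true values. Such an outcome is efficient and has revenue at least $C$.

For a strategy profile, $\mathrm{SW}$ is the expected welfare and $\mathrm{Rev}$ is the expected revenue. We write $\mathcal E$ for the event that some local is served, and $\pi=\Pr[\mathcal E]$.

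### 3.4. Equilibrium

Strategies may be mixed. Our positive results concern *ex post equilibria*, in which each bid is a best response to the other bids at every type profile in the support of the prior. Our negative results need less than Bayes-Nash equilibrium (BNE).

**Definition 3.** A strategy profile is *stable* if, for every type of every bidder, almost every bid she uses gives her at least the expected utility of any simple bid. It is *regular* if, almost surely, no absent local wins and no global wins a bundle other than $M$.

Every BNE is stable. This remains true if the auction caps the length of bids, and it holds for the simple BNEs of Bosshard and Seuken (2021). Regularity follows from the usual assumption that no atom exceeds the bidder's value for its bundle, but it is much weaker. For first price it is automatic, as we show in the electronic companion (Section EC.1).

**Lemma 2.** *Under first price, every stable profile is regular.*

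A regular BNE with simple bids always exists: the globals bid $(M,C)$ and the locals bid nothing.

We use the following inequality of Hoeffding (1963). The mean of $h$ independent variables with values in an interval of length $\Lambda$ exceeds its expectation by more than $\eta$ with probability at most $\exp(-2h\eta^2/\Lambda^2)$. The same bound holds for the lower tail, and for sampling without replacement from a finite population.

## 4. What Can Complex Bids Do for Efficiency?

### 4.1. Example

We rescale money for this example. The globals bid their value of $16$ for the goods $\{a,A,e,E\}$, and the rule is first price. Local 1 wants either $a$ at value $5$ or $A$ at value $15$. Local 2 wants either $e$ at value $5$ or $E$ at value $15$. Types are independent and equally likely. Efficiency requires the locals to win unless both are low.

Simple bids cannot achieve this. A low type who sometimes wins bids at most $5$, so a high type must bid at least $11$ and earns at most $4$. By bidding $6$ instead, she would win whenever her partner is high and earn $4.5$. Now consider the following complex bids.

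| Type | Local 1 | Local 2 |
|---|---|---|
| low | $(\{a,E\},5)\oplus(\{a,e\},4)$ | $(\{e,A\},5)\oplus(\{e,a\},4)$ |
| high | $(\{A,E\},12)\oplus(\{A,e\},8)$ | $(\{E,A\},12)\oplus(\{E,a\},8)$ |

Each atom guesses the partner's type and claims the good that the partner would then not need. Only correct guesses fit together. The joint offers are $5+5$, $4+12$, $12+4$ and $8+8$, so the outcome is efficient. Every winner pays exactly her threshold, and nobody can gain by deviating.

### 4.2. Sharing the Price

The next lemma generalizes the example. Let $\varphi(t)=\min(1,C/t)$ for $t>0$, and $\varphi(0)=1$.

**Lemma 3.** *Consider a pure strategy profile in a local-global domain. Suppose that globals bid $(M,C)$, absent locals bid nothing, and every atom of a present local $i$ contains $S_i$ and has amount at most $v_i$. Suppose also that at every type profile:*

1. *every packing by locals has total at most $C$;*
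2. *if $V\ge C$, some packing of total $C$ includes all present locals;*
3. *a packing by a set $R$ of locals that avoids the bundle of a present local $i\notin R$ has total at most $C\,v(R)/(v(R)+v_i)$.*

*Then the profile is an ex post equilibrium under every core-selecting rule. Its outcome always has revenue $C$ and lies in the true core.*

*Proof.* By condition 1, $W(b)=W(b_{-j})=C$ for every bidder $j$. Each global therefore faces the threshold $C$. By Lemma 1 she earns zero and cannot earn more. Absent locals also earn zero and cannot earn more.

If $V<C$, a global wins and pays $C$. A present local faces $\tau_i(S_i)\ge C-(V-v_i)>v_i$, so she cannot gain.

If $V\ge C$, at least two locals are present. By condition 2 and the tie-breaking rule, all present locals win. Condition 3 and $v(R)\le V-v_i$ give $\tau_i(S_i)\ge Cv_i/V$. These lower bounds on the payments sum to $C$, and the payments sum to at most $C$. Hence local $i$ pays exactly $Cv_i/V\le v_i$. By Lemma 1, no bid serves her more cheaply.

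In both cases the outcome is efficient and all utilities are nonnegative. A coalition of the seller, a set $R$ of locals and any globals receives $C+v(R)(1-\varphi(V))$. Since $v(R)\varphi(V)\le C$, this is at least $\max(C,v(R))$, which is the most the coalition could create alone. ∎

### 4.3. The Price Cannot Be Avoided

For our lower bounds, we do not assume that the globals bid truthfully. Competition among them is enough.

**Lemma 4.** *In a regular stable profile under a core-selecting rule, the locals almost surely pay at least $C/2$ in total on the event $\mathcal E$.*

*Proof.* Let $\gamma_g$ be the amount of global $g$'s atom on $M$, or $0$ if there is none. Her bid is independent of all other types and bids. Suppose that $\alpha_g:=\Pr[\gamma_g<C/2]>0$ for all three globals, and let $\Omega=\{W(b)<C/2\}$. With positive probability, all locals are absent and all $\gamma_g<C/2$. Regularity then gives $\Pr[\Omega]>0$.

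The event $\Omega$ implies the two independent events $\gamma_g<C/2$ and $W(b_{-g})<C/2$. So the latter has probability at least $\Pr[\Omega]/\alpha_g$. Since $\tau_g(M)=W(b_{-g})$, the simple bid $(M,C/2)$ earns at least $(C/2)\Pr[\Omega]/\alpha_g$. By stability, $g$'s utility $u_g$ satisfies
$$\mathbb E\big[u_g\mathbf 1\{\gamma_g<C/2\}\big]\ge (C/2)\Pr[\Omega].$$
However, $\sum_g u_g\mathbf 1\{\gamma_g<C/2\}\le C\,\mathbf 1_\Omega$, because a term is positive only if $g$ wins $M$ with an amount below $C/2$. Taking expectations gives $3C/2\le C$, a contradiction.

Thus some global $g$ has $\gamma_g\ge C/2$ almost surely. On $\mathcal E$, regularity implies that all globals lose and pay nothing. Constraint (1) for $L=\{g\}$ proves the claim. ∎

## 5. Efficiency Requires Exponentially Long Bids

**Theorem 1.** *For every $\varepsilon>0$ there are $n$ and $c>0$ such that, for all sufficiently large $m$, there is an explicit local-global domain with $m$ goods, $n$ bidders and independent types in which the following holds under every core-selecting payment rule.*

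*(a) There is an ex post equilibrium without overbidding whose outcome is always in the true core. It has $\mathrm{SW}=\mathrm{OPT}$ and $\mathrm{Rev}=C$.*

*(b) Every regular stable profile whose bids have length at most $2^{cm}$ has*
$$\mathrm{SW}\le(1+\varepsilon)C\le\varepsilon\,\mathrm{OPT}.$$

By Lemma 2, part (b) covers every first-price BNE with bids of that length. The exponent is optimal up to the constant $c$, since no bid has more than $2^m$ atoms.

We first outline the proof. The locals' values are spread over many scales, so prices that ignore values raise little money. A local's bundle determines her value, so long bids can charge her a price proportional to it. But the value depends on the bundle through a checksum, and the thresholds created by short bids are almost independent of this checksum. With short bids, the locals can therefore rarely raise the $C/2$ required by Lemma 4.

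### 5.1. The Auction Family

Fix an integer $q\ge3$. For $m\ge q^3$, let
$$d=\lfloor m/q^3\rfloor,\qquad X=\mathbb Z_q^d,\qquad H=\sum_{z=1}^{q-1}\frac1z,\qquad C=H^{2/3}.$$
A *labeling* is a map $\lambda:X\to\{0,\dots,q-1\}$ that takes each value equally often. Let $w(x)=1/\lambda(x)$ if $\lambda(x)\ne0$, and $w(x)=0$ otherwise.

**Definition 4.** The domain $\mathcal D(q,m,\lambda)$ is given as follows.

1. There are $q$ locals and three globals with value $C$, so $n=q+3$.
2. For every ordered pair of distinct locals there is a block of goods $M_{ij}=\{(i,j,r,e):1\le r\le d,\ e\in\mathbb Z_q\}$. The remaining goods are wanted only by the globals.
3. Each local $i$ independently draws a uniform $x^i\in X$. Her value is $w(x^i)$ and her bundle is $S_i(x^i)$, where
$$S_i(x)=\{(i,j,r,x_r):j\ne i,\ 1\le r\le d\}.$$

Here $\mathrm{OPT}\ge\mathbb E[V]=H$ and $\operatorname{Var}(V)\le\sum_z z^{-2}<2$. In any mechanism, it follows that
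$$\mathrm{SW}\le C+\mathbb E[V\mathbf 1_{\mathcal E}]\le C+\pi H+\sqrt2.\tag{2}$$

**Lemma 5.** *Theorem 1(a) holds in $\mathcal D(q,m,\lambda)$ for every labeling $\lambda$.*

*Proof.* A present local $j$ submits one atom for every guess $y=(y^i)_{i\ne j}$ of the other locals' strings. Its bundle and amount are
$$K_j(y)=S_j(x^j)\cup\bigcup_{i\ne j}\big(M_{ij}\setminus S_i(y^i)\big),\qquad v_j\,\varphi\Big(v_j+\sum_{i\ne j}w(y^i)\Big).$$
The bundle $K_j(y)$ avoids $S_i(x^i)$ if and only if $y^i=x^i$.

In a packing by a set $R$, every member therefore guesses all other members correctly. Since $\varphi$ is nonincreasing, the total is at most $v(R)\varphi(v(R))\le C$. If the packing avoids the bundle of $i\notin R$, all members also guess $x^i$ correctly, and the total is at most $v(R)\varphi(v(R)+v_i)$. Finally, the atoms with entirely correct guesses are disjoint and have total $V\varphi(V)$. Lemma 3 applies. ∎

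### 5.2. Blind Thresholds Raise Little Money

Given a strategy profile, write $\tau_i=\tau_i(S_i(x^i))$ and $F_i(\beta)=\Pr[\tau_i<\beta]$. We call the profile *$\eta$-blind* if
$$\big|\Pr[\tau_i<\beta\mid\lambda(x^i)=z]-F_i(\beta)\big|\le\eta\qquad\text{for all locals }i\text{ and all }z,\beta.$$

**Lemma 6.** *If $F:(0,\infty)\to[0,1]$ is nondecreasing and $0<t<t'$, then*
$$\sum_{z=1}^{q-1}\frac{F(t'/z)-F(t/z)}{z}\le1+\ln(t'/t).$$

*Proof.* The sum equals $\int_0^1\sum_{z\in Z_u}z^{-1}\,du$, where $Z_u=\{z:F(t/z)\le u<F(t'/z)\}$. Let $z_0$ be the smallest element of a nonempty $Z_u$. Every $z\in Z_u$ satisfies $F(t/z_0)<F(t'/z)$, and hence $z<z_0t'/t$. The inner sum is thus at most $1/z_0+\ln(t'/t)$. ∎

**Lemma 7.** *In a stable $(1/H)$-blind profile under a core-selecting rule, the locals' expected total payment is at most $5+2\ln H$.*

*Proof.* Fix a local $i$. If she is absent, stability implies that she pays nothing. Now condition on $\lambda(x^i)=z\ge1$, and let $v=1/z$. Let $\rho$ be her conditional probability of being served and $P$ her conditional expected payment.

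Comparison with the empty bid gives $P\le v$. By Lemma 1(i), she pays at least $Hv$ whenever she is served and $\tau_i\ge Hv$. That event therefore has conditional probability at most $1/H$. By blindness,
$$\rho\le F_i(Hv)+2/H.$$
Next, compare with the simple bid $(S_i(x^i),v/H)$. By Lemma 1(ii) and blindness,
$$v\rho-P\ge v(1-1/H)\Pr[\tau_i<v/H\mid\lambda(x^i)=z]\ge v\big(F_i(v/H)-2/H\big).$$
Together these give $P\le v\big(F_i(Hv)-F_i(v/H)+4/H\big)$.

Summing over $z$ and using Lemma 6 with $t=1/H$ and $t'=H$, we get $q\,\mathbb E[p_i]\le5+2\ln H$. There are $q$ locals, so the claim follows. ∎

### 5.3. Short Bids Are Blind

**Lemma 8.** *Let $\lambda(x)=\sum_r x_r\bmod q$. Every profile whose bids have length at most $s$ is $\eta$-blind for*
$$\eta=\frac{q\,\big(1+\ln d+n\ln(s+1)\big)}{d}.$$

*Proof.* The bids $b_{-i}$ are independent of $x^i$, so it suffices to prove the bound for fixed $b_{-i}$ and then average. Fix also $\beta$, and let $A=\{x\in X:\tau_i(S_i(x))<\beta\}$.

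A string $x$ lies in $A$ exactly when some packing of $b_{-i}$ with total greater than $W(b_{-i})-\beta$ avoids $S_i(x)$. For a given packing, the strings whose bundles it avoids form a *box* $B=B_1\times\dots\times B_d$. So $A$ is a union of at most $T=(s+1)^n$ boxes.

Draw $x$ uniformly, and obtain $x'$ by redrawing one uniformly chosen coordinate uniformly from $\mathbb Z_q$. For any fixed $x$ in a box $B$, the probability that $x'\notin B$ is
$$\frac1d\sum_{r=1}^d\Big(1-\frac{|B_r|}{q}\Big)\le\frac1d\ln\frac{q^d}{|B|}.$$
The boxes with $|B|<q^d/(Td)$ together cover at most a $1/d$ fraction of $X$. Every other point of $A$ lies in a larger box. Hence
$$\sigma:=\Pr[x\in A,\ x'\notin A]\le\frac{1+\ln(Td)}d.$$

The pair $(x,x')$ is exchangeable, so $\Pr[x\notin A,\ x'\in A]=\sigma$ as well. Also, given $x'$, the string $x$ arises by redrawing one coordinate, which makes its checksum uniform. Thus $\lambda(x)$ is independent of $x'$, and
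$$\Big|\Pr[x\in A,\lambda(x)=z]-\tfrac1q\Pr[x\in A]\Big|=\Big|\Pr[x\in A,\lambda(x)=z]-\Pr[x'\in A,\lambda(x)=z]\Big|\le\sigma.$$
Multiplying by $q$ proves the lemma. ∎

*Proof of Theorem 1.* Since $C=H^{2/3}$ and $H\to\infty$ with $q$, we can choose $q$ such that
$$(1+\varepsilon)C\le\varepsilon H,\qquad\frac{2(5+2\ln H)H}{C}+\sqrt2\le\varepsilon C,\qquad\frac{C+\sqrt2}{H}+\frac4C\le\varepsilon.\tag{3}$$
The third condition is used only in Section 6. Let $c=1/(2nq^4H)$, and take $\mathcal D(q,m,\lambda)$ with the checksum labeling. Part (a) is Lemma 5.

For $s\le2^{cm}$, the value of $\eta$ in Lemma 8 is at most $cnq^4+o(1)$ as $m\to\infty$. It is therefore at most $1/H$ for large $m$. Lemmas 4 and 7 give $\pi C/2\le5+2\ln H$. Part (b) now follows from (2) and (3). ∎

## 6. Other Languages and Other Mechanisms

A richer language could express the checksum concisely, and a different mechanism could give up on accepting the highest bids. We show next that neither change solves the problem.

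### 6.1. Sealed-Bid Designs

An *$\ell$-bit language* is any set of at most $2^\ell$ bids. These bids may have arbitrary length and arbitrary amounts.

An *$\ell$-bounded sealed-bid mechanism* gives each bidder at most $2^\ell$ messages. It maps each message profile to a lottery over allocations and to expected payments in $[0,\ell]$. Each bidder has a message under which she never pays. The mechanism is otherwise arbitrary.

**Theorem 2.** *Given $\varepsilon>0$, let $q$ and $c$ be as in the proof of Theorem 1. Let $m$ be sufficiently large, and let $\ell=2^{cm}$.*

*(a) For every $\ell$-bit language there is a domain $\mathcal D(q,m,\lambda)$ in which, under every core-selecting rule, every regular stable profile with bids in the language has $\mathrm{SW}\le\varepsilon\,\mathrm{OPT}$.*

*(b) For every $\ell$-bounded sealed-bid mechanism there is a domain $\mathcal D(q,m,\lambda)$ in which every BNE satisfies*
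$$\frac{\mathrm{SW}}{\mathrm{OPT}}+\frac{\mathrm{Rev}}{C}\le1+\varepsilon.$$

In the same domains, the ex post equilibrium of Lemma 5 makes both ratios in (b) equal to one. A sum of one is trivial to reach, since VCG attains the full welfare and a single-lot auction attains revenue $C$. So with short messages, nothing is substantially better than a lottery between these two.

The idea of the proof is that short messages can generate only a limited number of price lists, and a random labeling is almost uncorrelated with all of them.

**Lemma 9.** *Let $\mathcal F$ be a finite family of functions $X\to[0,1]$ with $\ln(2q|\mathcal F|)<2\eta^2q^{d-1}$. Then some labeling satisfies $\big|\mathbb E[f(x)\mid\lambda(x)=z]-\mathbb E[f(x)]\big|\le\eta$ for all $f\in\mathcal F$ and all $z$, where $x$ is uniform.*

*Proof.* In a uniformly random labeling, each label class is a uniform subset of size $q^{d-1}$. Apply Hoeffding's inequality without replacement, and take a union bound over $f$ and $z$. ∎

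Below, $q$ and $\eta$ are constants. Since $5c<q^{-3}$, we have $q^{d-1}\ge\ell^5$ for large $m$. Lemma 9 therefore applies whenever $\ln|\mathcal F|=O(\ell^4)$.

*Proof of Theorem 2(a).* Let $\mathcal F$ consist of the indicators of the sets $\{x:\tau_i(S_i(x))<\beta\}$, over all locals $i$, all $b_{-i}$ with bids in the language, and all $\beta$. For fixed $i$ and $b_{-i}$ these sets are nested, so $|\mathcal F|\le q\,2^{n\ell}(q^d+1)$. Lemma 9 gives a labeling under which every profile in the language is $(1/H)$-blind. We conclude as in Theorem 1. ∎

This proof uses only the empty bid, the bid $(M,C/2)$ and the bids $(S_i(x),w(x)/H)$ as deviations. It therefore also covers the regular BNEs of an auction that accepts only bids in the language, provided the language contains these bids.

*Proof of Theorem 2(b).* Let $\eta=1/(24H)$ and $\mathcal V=\{1/z,\,2/z:1\le z<q\}$. For a local $i$ and a message profile $\mu$, let $\rho_i(x,\mu)$ be the probability that she receives all of $S_i(x)$, and let $p_i(\mu)$ be her expected payment. For a distribution $\nu$ over the others' messages, define
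$$f_{i,\nu}(x,v)=\max_{\mu_i}\ \mathbb E_{\mu_{-i}\sim\nu}\big[\rho_i(x,\mu)-p_i(\mu)/v\big].$$
This is the best response utility of a bidder with bundle $S_i(x)$ and value $v$, divided by $v$. It lies in $[0,1]$ and is nondecreasing in $v$.

We first approximate these functions by a small family. For $v\in\mathcal V$, the term in brackets lies in $[-q\ell,1]$. There are at most $2^\ell\cdot q^d\cdot2q$ triples $(\mu_i,x,v)$. By Hoeffding's inequality and a union bound, there is $h=O(\ell^3)$ with the following property: for every $\nu$, some list of $h$ opposing message profiles has an empirical distribution $\hat\nu$ with
$$|f_{i,\nu}-f_{i,\hat\nu}|\le\eta\quad\text{on }X\times\mathcal V.$$
Let $\mathcal F$ consist of the functions $f_{i,\hat\nu}(\cdot,v)$ for all locals $i$, all lists of length $h$, and all $v\in\mathcal V$. This family does not depend on the labeling, and $\ln|\mathcal F|=O(n\ell h)=O(\ell^4)$. Choose $\lambda$ by Lemma 9.

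Now fix a BNE and a local $i$. The distribution $\nu$ of the others' messages does not depend on $x^i$. Write $f=f_{i,\nu}$ and $\bar f(v)=\mathbb E_x[f(x,v)]$. For $v\in\mathcal V$, the average of $f(\cdot,v)$ over any label class is within $3\eta$ of $\bar f(v)$.

Suppose that type $x$, with value $v=1/z$, is served with probability $\rho$ and pays $P$ in expectation. Then $f(x,v)=\rho-P/v$ and $f(x,2v)\ge\rho-P/(2v)$. Hence
$$P\le2v\big(f(x,2v)-f(x,v)\big).$$
Absent types pay nothing. Averaging over each label class and using Lemma 6,
$$q\,\mathbb E[p_i]\le\sum_{z=1}^{q-1}\frac2z\big(\bar f(2/z)-\bar f(1/z)+6\eta\big)\le2(1+\ln2)+\tfrac12<4.$$

So the locals pay less than $4$ in total in expectation. The globals have nonnegative expected utility, so their expected total payment is at most $C(1-\pi)$. Thus $\mathrm{Rev}/C\le1-\pi+4/C$. By (2), $\mathrm{SW}/\mathrm{OPT}\le\pi+(C+\sqrt2)/H$. Adding these bounds and using (3) completes the proof. ∎

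### 6.2. Two Rounds Suffice

Consider the following auction. First, every bidder publicly names one bundle. Then a first-price auction is held, in which she may bid only on that bundle.

**Proposition 1.** *In every domain $\mathcal D(q,m,\lambda)$, this auction has a BNE whose outcome is always in the true core. For fixed $q$, each bidder sends $O(m)$ bits.*

The proof is in Section EC.2. The rules of this auction do not depend on $\lambda$. Together with Theorem 2(b), this gives an exponential separation between one round and two.

## 7. A Polynomial Welfare Loss

In Theorem 1, the number of bidders grows quickly as $\varepsilon$ shrinks, and values depend on bundles in an intricate way. Our last result gives a polynomial loss with $0/1$ values and uniformly random bundles. In exchange, the bound on bid length is weaker, and the bundles are slightly correlated because they are drawn to be disjoint.

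**Theorem 3.** *For every $k\ge2$ and all sufficiently large $m$, there is a local-global domain with $m$ goods and $k$ locals, whose values are independent and uniform on $\{0,1\}$, in which the following holds under every core-selecting rule.*

*(a) There is an ex post equilibrium without overbidding whose outcome is always in the true core.*

*(b) Every regular stable profile whose bids have length at most $2^{m^{1/(3k)}}$ has $\pi\le4/k$ and*
$$\mathrm{SW}\le O\big(\sqrt{\log k/k}\,\big)\cdot\mathrm{OPT}.$$

To make a local pay, the others must be ready to take her goods if she refuses. In our construction, the locals want random bundles of very different sizes. In a short bid, any atom that avoids another bidder's large random bundle must be sparse, so it leaves the smaller bundles untouched as well. The bidders with smaller bundles can then ride for free, and outbidding the globals becomes a public good. The full proof is in Section EC.3.

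## 8. Discussion

Regularity cannot be dropped from Theorem 1(b) for general payment rules. Under VCG-nearest, let two globals each bid $2C$ on a different good that no local wants. Let the third global abstain, and let the locals bid truthfully. All bids win at price zero, and no global can obtain $M$ for less than $2C$. This is an efficient BNE, but it relies on large bids for worthless goods and raises no revenue. The payment bound of Lemma 7 does not use regularity, and neither does Theorem 2(b).

Our results are worst-case statements. The efficient equilibria require the locals to know how their partners' values depend on their bundles, and they use the tie-breaking rule. We do not claim that real bidders would find them. They show that the loss under short bids is caused by the restriction on bids, since private information alone does not prevent efficiency in these domains.

In Theorems 1 and 3, the payment rule may be chosen after the domain. In Theorem 2, the language or mechanism is chosen first. This order is necessary, because a designer who knew $\lambda$ could build the strategies of Lemma 5 into the message space.

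## 9. Conclusion

We have shown that a sealed-bid core-selecting auction may need exponentially long bids to attain any constant fraction of the optimal welfare, even when every bidder wants a single bundle. A bid cap or a bidding language can thus express every true valuation exactly and still eliminate all good equilibria. Designers who restrict bids should consider the prices that bidders need to set for each other, in addition to the valuations they need to report.

In our main construction, a short public first round replaces the exponentially long bids. This suggests a role for the open stages of practical auctions that goes beyond preference elicitation. It remains open how much a few rounds can achieve in general domains, and what the exact worst-case loss from a given bid cap is.

# Electronic Companion

## EC.1. Proof of Lemma 2

An absent local who wins with positive probability has negative expected utility, so she prefers the empty bid.

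Now fix a bid of a global. Let $\gamma$ be the amount of its atom on $M$ (zero if there is none), let $\rho$ be the probability that this atom wins, and let $P$ be the expected payment for other bundles. The bid earns $\rho(C-\gamma)-P$.

Suppose that $P>0$. If $\rho=0$ or $\gamma\ge C$, the empty bid is strictly better. Otherwise, take $0<\delta<\min(P,C-\gamma)$. Whenever the original bid wins $M$, we have $\gamma\ge W(b_{-g})$, so the simple bid $(M,\gamma+\delta)$ wins too. It earns at least $\rho(C-\gamma-\delta)$, which is strictly more. Stability thus forces $P=0$ for almost every bid she uses. Since all amounts are positive, she almost never wins a bundle other than $M$. ∎

## EC.2. Proof of Proposition 1

Globals name $M$ and always bid $C$. Local $i$ names $S_i(x^i)$. If every local $j$ has named a bundle of the form $S_j(y^j)$, each present local $i$ bids $v_i\varphi(\sum_j w(y^j))$. In all other cases, locals bid nothing. The utilities and the revenue are those of Lemma 3, so the outcome is in the true core. The amounts come from a finite set that depends only on $q$.

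A global cannot win for less than $C$, and an absent local has nothing to gain. Consider a present local $i$. If she names a bundle that does not contain $S_i(x^i)$, she cannot be served. If she names a strict superset, the other locals abstain and she must pay at least $C$ to win. If she names $S_i(x^i)$, she must pay at least $C-(V-v_i)\varphi(V)$ to win. This is her equilibrium payment when $V\ge C$, and it exceeds $v_i$ otherwise. So no deviation is profitable. ∎

## EC.3. Proof of Theorem 3

**The domain.** Number the locals $1,\dots,k$. Let $\kappa=\sqrt{6k\ln k}$ and $C=2\kappa+6$. There is one *signal good* $(i,j,J)$ for each pair $i<j$ and each set $J\subseteq\{1,\dots,k\}$. The remaining goods form a set $M_0$ of size $m_0$. Let
$$D=\big\lfloor(m_0/k^4)^{1/(2k)}\big\rfloor.$$
Draw independent uniform sets $S_i\subseteq M_0$ with $|S_i|=D^i$, and condition on their being pairwise disjoint. Independently, draw independent uniform signs $\xi_1,\dots,\xi_k$. If $\xi_i=1$, local $i$ has value $1$ for $S_i$. If $\xi_i=-1$, she is absent and does not observe $S_i$.

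**Proof of (a).** Define
$$T_j(J)=\{(j,i,J):i>j\}\cup\{(i,j,J'):i<j,\ J'\ne J\}.$$
For $i\ne j$, the sets $T_i(J)$ and $T_j(J')$ are disjoint if and only if $J=J'$.

For every $J\ni j$, a present local $j$ bids $\varphi(|J|)$ on bundles of the form $K\cup T_j(J)$. If $j\ne\min J$, she uses only $K=S_j$. If $j=\min J$, she uses every $K$ with
$$S_j\subseteq K\subseteq M_0,\qquad |K|=m_0-\sum_{i\in J\setminus\{j\}}D^i.$$

In a packing by a nonempty set $R$, all members use the same $J\supseteq R$. The total is $|R|\varphi(|J|)\le C$. If $R=J$, the packing covers $M_0$. So a packing that avoids some local's bundle has $|J|\ge|R|+1$ and total at most $C|R|/(|R|+1)$. Finally, if $V\ge C$, let $J$ be the set of present locals, and let $\min J$ take all goods of $M_0$ that the other members do not need. This is a packing of total $C$. Lemma 3 applies.

**Proof of (b).** Fix a regular stable profile with bids of length at most $s=2^{m^{1/(3k)}}$. Call $S_i$ *free* if none of its goods is sold. Let
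$$\Delta=\#\{\text{served locals}\}-\#\{\text{absent locals }i\text{ with }S_i\text{ free}\}.$$

*Step 1: The locals' expected total payment is at most $\mathbb E[\Delta]$.* A present local can bid an arbitrarily small amount on $S_i$ and win whenever $\tau_i(S_i)=0$. An absent local pays nothing. By stability,
$$\Pr[i\text{ served}]-\mathbb E[p_i]\ \ge\ \Pr[\xi_i=1,\ \tau_i(S_i)=0]\ =\ \Pr[\xi_i=-1,\ \tau_i(S_i)=0].$$
The equality holds because $(S_i,b_{-i})$ is independent of $\xi_i$. If $i$ is absent, she loses by regularity. If $S_i$ is also free, the accepted packing shows that $\tau_i(S_i)=0$. Summing over $i$ proves the claim.

*Step 2: Three events are unlikely.* Let $\theta=D/k^4$. Let $\mathbb Q$ be the distribution of sets, signs and bids that arises if we do not condition on disjointness.

- $\mathcal B_1$: for some locals $j\ne t$, an atom of $j$ avoids $S_t$ and covers more than a $\theta/D^t$ fraction of $M_0$. Under $\mathbb Q$, the set $S_t$ is independent of $j$'s bid. It avoids a given atom of this size with probability at most $(1-\theta/D^t)^{D^t}\le e^{-\theta}$. Since $\theta$ grows like $m^{1/(2k)}$, we get $\mathbb Q[\mathcal B_1]\le k^2se^{-\theta}\le k^{-2}$ for large $m$.

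- $\mathcal B_2$: for some absent $i$, at most a $k\theta/D^{i+1}$ fraction of $M_0$ is sold, and yet $S_i$ is not free. Under $\mathbb Q$, given that $i$ is absent, $S_i$ is independent of all bids. A union bound over the goods of $S_i$ and over $i$ gives $\mathbb Q[\mathcal B_2]\le k^2\theta/D=k^{-2}$.

- $\mathcal B_3$: for some $t$, we have $\sum_{i<t}\xi_i>\kappa$. By Hoeffding's inequality, $\mathbb Q[\mathcal B_3]\le ke^{-\kappa^2/(2k)}=k^{-2}$.

Under $\mathbb Q$, the sets $S_i$ fail to be disjoint with probability at most $k^2D^{2k}/m_0\le k^{-2}$. Conditioning on disjointness changes any probability by at most this amount. Under the true prior, $\mathcal B=\mathcal B_1\cup\mathcal B_2\cup\mathcal B_3$ therefore has probability at most $4/k^2$.

*Step 3: Outside $\mathcal B$, almost surely $\Delta\le(\kappa+2)\mathbf 1_{\mathcal E}$.* This is clear if at most one local is served. Otherwise, let $t<t'$ be the two highest indices of served locals. By regularity, every accepted atom belongs to a local $j$. It avoids $S_t$ if $j\ne t$, and it avoids $S_{t'}$ if $j=t$.

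Since $\mathcal B_1$ does not occur, each accepted atom covers at most a $\theta/D^t$ fraction of $M_0$. So at most a $k\theta/D^t$ fraction is sold. Since $\mathcal B_2$ does not occur, $S_i$ is free for every absent $i<t$. Hence
$$\Delta\le2+\sum_{i<t}\xi_i\le\kappa+2,$$
where the last inequality holds because $\mathcal B_3$ does not occur.

*Step 4: Conclusion.* We always have $\Delta\le k$. Lemma 4 and Steps 1–3 give
$$(\kappa+3)\pi=\frac C2\,\pi\le\mathbb E[\Delta]\le(\kappa+2)\pi+\frac4k.$$
Thus $\pi\le4/k$, and $\mathrm{SW}\le C+k\pi\le2\sqrt{6k\ln k}+10$. Since $\mathrm{OPT}\ge\mathbb E[V]=k/2$, the theorem follows. ∎
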